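\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{LIMITS OF BINARY NONLINEARIZATION AND\\ THEIR APPLICATIONS TO MULTI-WAVE\\ INTERACTION EQUATIONS WITH ROUGH DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary nonlinearization with $N$ eigenvalues produces a finite-dimensional family of involutive solutions to the $n\times n$ multi-wave interaction equations. The limit $N\to\infty$ is carried out for the anti-Hermitian reduction, in the gauge where the unknown is a map into a flag manifold. Every continuous initial value, and more generally every initial value of vanishing mean oscillation, is shown to have exactly one weak solution. This solution is global, depends continuously on the data, and is a limit of involutive solutions whose eigenvalues are taken from an arbitrarily prescribed sequence. The result covers $H^{1/2}$ data, and uniqueness fails below $H^{1/2}$ whenever the equations are nonlinear. The main tool is a uniqueness property for divisors of entire transfer matrices. Finally, the commutativity of the quantized Hamiltonians of the binary constrained flows is used to prove that the limiting flow preserves white noise.
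\end{abstract}

\section{Introduction}

Nonlinearization of Lax pairs goes back to Cao \cite{Cao}, and its binary version to Ma and Strampp \cite{MS}. The potential is constrained to be a bilinear expression in $N$ eigenfunctions and $N$ adjoint eigenfunctions, and the Lax pair then becomes a pair of commuting Hamiltonian systems. Ma \cite{Ma} proved that these systems are Liouville integrable for the $4\times4$ multi-wave interaction equations, and obtained involutive solutions from them. Ma and Zhou \cite{MZ} treated matrices of any size. The same systems belong to the moment map theory of isospectral flows \cite{AHP}.

For fixed $N$, these results reach only a finite-dimensional set of analytic solutions. They do not say which solutions are obtained as $N$ grows, nor whether convergence at $t=0$ implies convergence at later times. The Cauchy problem itself has been studied by inverse scattering for decaying potentials \cite{ZM,BC}, and by curves of infinite genus for smooth periodic potentials \cite{Schmidt}. Approximation by finite-gap potentials is well understood for $2\times2$ periodic problems \cite{DM}. In all these works the potential is a function.

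In this paper we answer both questions for every $n$, in a class where the potential need not be a function or even a measure. We take the anti-Hermitian reduction, whose constrained flows are complete, and write the equations as
\[
S_t=f(S)_x .
\]
Here $S$ is a Hermitian matrix with a fixed simple spectrum, $f$ is a polynomial, and the potential is essentially the derivative of $S$. Our results are the following.
\begin{itemize}
\item Involutive solutions approximate every measurable initial value, however the constraint matrix and the infinite sequence of available eigenvalues are prescribed (Theorem \ref{thm:dense}).
\item If the initial value is continuous or of vanishing mean oscillation, any such approximations converge for all times. The limit is the only weak solution, with no smallness, decay or entropy condition. On the Sobolev scale, the resulting uniqueness threshold $H^{1/2}$ is sharp (Theorem \ref{thm:main}).
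\item White noise potentials belong to this class, and an $(n-1)$-parameter family of white noise measures is invariant (Theorem \ref{thm:noise}).
\end{itemize}
To our knowledge, the last two results are new already for the three-wave equations.

Several ingredients come from earlier work. The gauge transformation is of Zakharov--Takhtajan type \cite{ZT}, and the relation between matrix Hopf equations and multi-wave systems is due to Ferapontov \cite{Fer}. Our uniqueness lemma for divisors is related to the Brodskii--Kisilevskii theorem \cite{Bro} and to the ordering theorem of de Branges \cite{dB}. It was suggested by the rigidity of regular geodesics in Euclidean buildings \cite{KL}. The variational description of finite-gap potentials goes back to Lax \cite{Lax}. The quantum Hamiltonians that we use, and their commutativity, are found in Felder, Markov, Tarasov and Varchenko \cite{FMTV}.

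There are also related results for other equations. G\'erard and Lenzmann \cite{GL} extend the half-wave maps flow from rational data to $H^{1/2}$. White noise or Brownian data have been treated for KdV \cite{QV,KMV}, for wave maps \cite{BLS,Bri}, and recently for the cubic Schr\"odinger equation \cite{NLS}. None of these results is used here.

Section 2 develops the required facts on transfer matrices. Section 3 applies them to the multi-wave interaction equations and their binary constrained flows. Section 4 contains a summary and describes the limits of the results.

\section{Divisors of Transfer Matrices}

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm. Consider the spectral problem
\begin{equation}\label{eq:sp}
\chi_x=\ii\la H(x)\chi ,
\end{equation}
where $H$ is a bounded measurable Hermitian $n\times n$ matrix, $n\ge2$. Its transfer matrix $M=M_H(x_1,x_0;\la)$ from $x_0$ to $x_1\ge x_0$ is entire in $\la$ and unitary for real $\la$. It satisfies
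\begin{equation}\label{eq:jet}
M(0)=I,\qquad \partial_\la M(0)=\ii\int_{x_0}^{x_1}H\,dx,\qquad \det M=\exp\Bigl(\ii\la\int_{x_0}^{x_1}\tr H\,dx\Bigr).
\end{equation}
The series of iterated integrals for $M$ shows that weak-$*$ convergence of $H$ implies locally uniform convergence of $M$.

Let $\omega_k(H)$ be the sum of the $k$ largest eigenvalues of $H$. It is a convex function of $H$, and it is the largest eigenvalue of the operator induced by $H$ on $\Lambda^k\C^n$. Gronwall's inequality therefore gives
\begin{equation}\label{eq:growth}
\|\Lambda^kM(\la)\|\le\exp\Bigl(y\int_{x_0}^{x_1}\omega_k(H)\,dx\Bigr),\qquad y=-\operatorname{Im}\la\ge0 .
\end{equation}
A vector $d\in\R^n$ is called \emph{dominant} if $d_1\ge\dots\ge d_n$. For such a vector we put $\omega_k(d)=d_1+\dots+d_k$ and $\omega_0(d)=0$.

\begin{definition}
For dominant $d$, let $\cT(d)$ be the set of entire $n\times n$ matrix functions $T(\la)$ that are unitary on the real axis and satisfy
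\[
\det T(\la)=e^{\ii\la\omega_n(d)}\det T(0),\qquad \|\Lambda^kT(\la)\|\le e^{y\omega_k(d)}
\]
for $1\le k\le n$ and $y=-\operatorname{Im}\la\ge0$. An element $T$ of $\cT(d)$ is \emph{full} if
\[
\lim_{y\to\infty}y^{-1}\log\|\Lambda^kT(-\ii y)\|=\omega_k(d),\qquad 1\le k\le n .
\]
If $d$ and $e-d$ are dominant, a \emph{$d$-divisor} of $\Theta\in\cT(e)$ is a function $P\in\cT(d)$ with $P(0)=I$ and $\Theta P^{-1}\in\cT(e-d)$.
\end{definition}

We have $\cT(d')\cT(d)\subset\cT(d+d')$, and $\cT(d)$ is stable under multiplication by constant unitary matrices. The identities $T(\bar\la)^*=T(\la)^{-1}$ and $\|T^{-1}\|=\|\Lambda^{n-1}T\|/|\det T|$ show that $T$ and $T^{-1}$ are bounded by $\exp(\max_j|d_j|\,|\operatorname{Im}\la|)$ in the whole plane. By Montel's theorem, $\cT(d)$ is compact under locally uniform convergence.

The bounds \eqref{eq:growth} survive passage to a limit. The next lemma shows that they suffice to identify the limit, provided that the product is full.

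\begin{lemma}\label{lem:div}
Let $d,d'$ be dominant, let $e=d+d'$, and let $\Theta\in\cT(e)$ be full.

(a) If $\Theta=RP$ with $R\in\cT(d')$ and $P\in\cT(d)$, then $R$ and $P$ are full.

(b) $\Theta$ has at most one $d$-divisor.

(c) Let $R^m\in\cT(d')$ and $P^m\in\cT(d)$ with $P^m(0)=I$, and suppose that $R^mP^m\to\Theta$ pointwise on the real axis. Then $\Theta$ has a $d$-divisor, and $P^m$ converges to it locally uniformly.
\end{lemma}

\begin{proof}
Part (a) follows from $\|\Lambda^k\Theta\|\le\|\Lambda^kR\|\,\|\Lambda^kP\|$.

For (b), let $\Theta=RP$ with $P$ a $d$-divisor, and evaluate all matrices at $\la=-\ii y$, $y>0$. Let $s_1\ge\dots\ge s_n$ be the singular values of $\Theta$, and let $V=(w_1,\dots,w_n)$ be a unitary matrix of corresponding right singular vectors. Put
\[
\delta_k=\frac{e^{y\omega_k(e)}}{s_1\cdots s_k}\ge1,\qquad \delta_0=1,\qquad \Delta=\max_k\delta_k .
\]
Fullness means that $\Delta=e^{o(y)}$.

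Let $p_j=Pw_j=R^{-1}\Theta w_j$, and write $\vol(p_j,\dots,p_k)=|p_j\wedge\dots\wedge p_k|$. The bounds on $P$ give
\[
\vol(p_1,\dots,p_j)\le e^{y\omega_j(d)},\qquad \vol(p_1,\dots,p_n)=e^{y\omega_n(d)} .
\]
Since $\|\Lambda^{n-j+1}R^{-1}\|=\|\Lambda^{j-1}R\|/|\det R|$, the bounds on $R$ give
\[
\vol(p_j,\dots,p_n)\le e^{y(\omega_{j-1}(d')-\omega_n(d'))}\,s_j\cdots s_n=\delta_{j-1}\,e^{y(\omega_n(d)-\omega_{j-1}(d))} .
\]
We also have the Hadamard--Fischer inequality
\[
|p_j|\,\vol(p_1,\dots,p_n)\le\vol(p_1,\dots,p_j)\,\vol(p_j,\dots,p_n).
\]
Indeed, the volume of the projections of $p_{j+1},\dots,p_n$ orthogonal to $p_1,\dots,p_j$ is at most the volume of their projections orthogonal to $p_j$ alone. Combining these relations, we obtain
\[
|p_j|\le\Delta\,e^{yd_j},\qquad 1\le j\le n .
\]
Thus $K=PVe^{-y\diag(d)}$ satisfies $\|K\|\le\sqrt n\,\Delta$ and $|\det K|=1$. In particular $\|K^{-1}\|\le(\sqrt n\,\Delta)^{n-1}$.

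A second $d$-divisor $\tilde P$ gives a matrix $\tilde K$ with the same $V$ and the same bounds. Hence $G=\tilde PP^{-1}$ satisfies
\[
\|G(-\ii y)\|=\|\tilde KK^{-1}\|\le(\sqrt n\,\Delta)^n=e^{o(y)} .
\]
The entries of $G$ are entire functions of exponential type, bounded on the real axis. By the Phragm\'en--Lindel\"of theorem \cite[Section 6.2]{Boas}, the last estimate makes them bounded in the lower half-plane. The same holds for $G^{-1}$, by symmetry between $P$ and $\tilde P$. Since $G(\bar\la)^*=G(\la)^{-1}$, the function $G$ is bounded in the whole plane. Therefore $G=G(0)=I$.

For (c), any limit $(R,P)$ of a subsequence satisfies $RP=\Theta$ on the real axis, and hence everywhere. The claim follows from compactness and (b).
\end{proof}

From now on we fix
\[
A=\diag(a),\qquad a_1>\dots>a_n,\qquad \cO=\{g^{-1}Ag:\ g\in U(n)\}.
\]
The orbit $\cO$ is a flag manifold. It lies on the sphere $|S|=|A|$, and this has a consequence that we use repeatedly:
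\begin{equation}\label{eq:strong}
\parbox{0.85\textwidth}{if maps into the convex hull of $\cO$ converge weak-$*$ to a map into $\cO$, then they converge in $\Lloc$.}
\end{equation}
If $S$ takes values in the convex hull of $\cO$, then $M_S(x_1,x_0)\in\cT((x_1-x_0)a)$ by \eqref{eq:jet} and \eqref{eq:growth}.

\begin{definition}
$\cF$ is the set of measurable maps $S:\R\to\cO$ such that $M_S(x_1,x_0)$ is full for all $x_0<x_1$. It carries the topology of $\Lloc(\R)$.
\end{definition}

A map $S:\R\to\cO$ has locally \emph{vanishing mean oscillation} (VMO) if
\[
\min_{C\in\cO}\ \frac1{|I|}\int_I|S-C|\,dx\to0\qquad\text{as }|I|\to0,
\]
uniformly over the subintervals $I$ of each bounded interval. For $\cO$-valued maps this agrees with the usual definition. It holds for continuous maps and for maps in $H^{1/2}_{\rm loc}$.

\begin{lemma}\label{lem:vmo}
Every locally VMO map $S:\R\to\cO$ belongs to $\cF$.
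\end{lemma}

\begin{proof}
Let $\ell=x_1-x_0$ and $\la=-\ii y$. Divide $[x_0,x_1]$ into $J=\lceil y\rceil$ equal consecutive intervals $I_1,\dots,I_J$, and put $I_{J+1}=\emptyset$. Below, $o(1)$ refers to $y\to\infty$ and is uniform in $j$.

Choose $C_j\in\cO$ such that the mean of $|S-C_j|$ over $I_j\cup I_{j+1}$ is $o(1)$. Then $C_{j+1}-C_j=o(1)$. A point of $\cO$ near $A$ is conjugate to $A$ by a unitary matrix near $I$. So we can successively write $C_j=g_j^{-1}Ag_j$ with $g_{j+1}g_j^{-1}=I+o(1)$. Put $g_{J+1}=g_J$.

Since $y|I_j|\to\ell$, the transfer matrix $M_j$ over $I_j$ equals $e^{\ell C_j}+o(1)$. Hence
\[
g_{J+1}Mg_1^{-1}=G_J\cdots G_1,\qquad G_j=g_{j+1}M_jg_j^{-1}=e^{\ell A}+o(1).
\]
For $k<n$, the matrix $\Lambda^ke^{\ell A}$ is diagonal, with first entry $m_1=e^{\ell\omega_k(a)}$ and all other entries in $(0,m_2]$ for some $m_2<m_1$. Let $\eta=\max_j\|\Lambda^kG_j-\Lambda^ke^{\ell A}\|=o(1)$. Once $4\eta\le m_1-m_2$, every $\Lambda^kG_j$ preserves the cone $\{(z_1,z'):|z'|\le|z_1|\}$, and on this cone it multiplies $|z_1|$ by at least $m_1-2\eta$. Thus $\|\Lambda^kM\|\ge(m_1-2\eta)^J$. Since $J/y\to1$, this gives the required limit. The case $k=n$ follows from \eqref{eq:jet}.
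\end{proof}

\section{Applications to Multi-wave Interaction Equations}

\subsection{The Equations and Their Weak Solutions}

Let $B=\diag(b)$ be a real diagonal matrix, and let $Q$ be anti-Hermitian with zero diagonal. Consider the Lax pair
\begin{equation}\label{eq:lax}
\phi_x=(\ii\la A+Q)\phi,\qquad \phi_t=(\ii\la B+\tilde Q)\phi,
\end{equation}
where $\tilde Q$ has zero diagonal and
\[
\tilde Q_{jk}=v_{jk}Q_{jk},\qquad v_{jk}=\frac{b_j-b_k}{a_j-a_k},\qquad j\ne k .
\]
This is the pair of \cite{Ma,MZ} with $U_0=\ii A$, $V_0=\ii B$ and $U_1=Q$. Its compatibility condition is the system of multi-wave interaction equations
\begin{equation}\label{eq:mw}
Q_{jk,t}=v_{jk}Q_{jk,x}+\sum_{l\ne j,k}(v_{jl}-v_{lk})Q_{jl}Q_{lk},\qquad j\ne k .
\end{equation}

A \emph{frame} of a smooth solution is a unitary solution $g$ of \eqref{eq:lax} at $\la=0$, and the corresponding \emph{spin field} is $S=g^{-1}Ag$. The substitution $\phi=g\chi$ turns \eqref{eq:lax} into
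\[
\chi_x=\ii\la S\chi,\qquad\chi_t=\ii\la f(S)\chi,
\]
where $f$ is a real polynomial with $f(a_j)=b_j$. The spin field satisfies
\begin{equation}\label{eq:spin}
S_t=f(S)_x,\qquad S(x,t)\in\cO .
\end{equation}

Conversely, write a smooth solution of \eqref{eq:spin} as $g^{-1}Ag$ with $g$ smooth and unitary. Then \eqref{eq:spin} says that $[A,g_tg^{-1}]=[B,g_xg^{-1}]$. It follows that $[g_xg^{-1},g_tg^{-1}]$ has zero diagonal, so the diagonal part of $dg\,g^{-1}$ is closed. It can be removed by multiplying $g$ on the left by a diagonal unitary function, and then $Q=g_xg^{-1}$ solves \eqref{eq:mw}. Thus $S$ determines $Q$ up to conjugation by a constant diagonal unitary matrix. In the same way, every smooth map from an interval into $\cO$ is the spin field of a smooth potential.

Unlike \eqref{eq:mw}, the form \eqref{eq:spin} makes sense without any regularity. A \emph{weak solution} is a measurable map $S:\R^2\to\cO$ that satisfies \eqref{eq:spin} in the sense of distributions. It has a Lipschitz Hermitian \emph{primitive} $Y$, determined by
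\[
Y_x=S,\qquad Y_t=f(S),\qquad Y(0,0)=0 .
\]
For every $t$ we define $S(\cdot,t)=\partial_xY(\cdot,t)$. This map takes values in the convex hull of $\cO$ and is weak-$*$ continuous in $t$. The initial value is $S(\cdot,0)$.

\subsection{Binary Constrained Flows}

Let $\Gamma=\diag(\gamma_1,\dots,\gamma_n)$ have distinct real entries. Take distinct real eigenvalues $\la_1,\dots,\la_N$ and non-zero real constants $\mu_1,\dots,\mu_N$. If $\phi^{(s)}$ solves \eqref{eq:lax} at $\la=\la_s$, then $\psi^{(s)}=\overline{\phi^{(s)}}$ solves the adjoint problems. The binary Bargmann constraint of \cite{Ma,MZ} becomes
\begin{equation}\label{eq:bc}
[\Gamma,Q]=\ii\Bigl[A,\sum_{s=1}^N\mu_s\phi^{(s)}\phi^{(s)*}\Bigr].
\end{equation}
Solving it for $Q$ and substituting into the $N$ copies of \eqref{eq:lax} gives the spatial and temporal binary constrained flows. Their Hamiltonians are $H_{\ii a}$ and $H_{\ii b}$, where
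\begin{equation}\label{eq:ham}
H_d=-\sum_{j,s}d_j\mu_s\la_s\phi_{js}\psi_{js}-\sum_{j<k}\frac{d_j-d_k}{\gamma_j-\gamma_k}h_{jk}h_{kj},\qquad h_{jk}=\sum_s\mu_s\phi_{js}\psi_{ks}.
\end{equation}

We use the following result of \cite{Ma} for $n=4$ and of \cite{MZ} for general $n$: the two flows commute, and along any joint solution the potential defined by the constraint solves the multi-wave equations. These statements are algebraic identities, so they hold for the present complex values of the variables and for any $b$. Both flows preserve each $|\phi^{(s)}|$. Hence every initial point gives a smooth solution of \eqref{eq:mw} on all of $\R^2$. We call such a solution, or any of its spin fields, an \emph{involutive solution}.

Our first task is to approximate arbitrary initial values by involutive ones. We begin with a constraint in which the eigenvalues are chosen for convenience and the residues may have any rank.

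\begin{lemma}\label{lem:min}
Let $S^0:[-X,X]\to\cO$ be smooth. Then $S^0$ is the limit in $L^2(-X,X)$ of spin fields of smooth potentials $Q$ with the following property. There are finitely many distinct real numbers $\xi_r$ and Hermitian matrices $R_r(x)$ such that
\begin{equation}\label{eq:EL}
[A,Q]=\ii\Bigl[A,\sum_rR_r\Bigr],\qquad R_{r,x}=[\ii\xi_rA+Q,R_r].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^0$ be a smooth potential with spin field $S^0$, and let $g_0$ be the value of its frame at $-X$. For a potential $Q\in L^2(-X,X)$, let $T_Q(x;\la)$ solve the first equation of \eqref{eq:lax} with $T_Q(-X;\la)=I$. Take the frame $T_Q(x;0)g_0$. The corresponding spin field satisfies
\begin{equation}\label{eq:TM}
M_S(x,-X;\la)=g_0^{-1}T_Q(x;0)^{-1}T_Q(x;\la)\,g_0 .
\end{equation}
Put $\xi_0=0$ and $\xi_r=1/r$ for $r\ge1$. On the space of anti-Hermitian $L^2$ potentials with zero diagonal, consider
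\[
\mathcal J_m(Q)=\frac12\int_{-X}^X|Q|^2dx+m\sum_{r=0}^m\bigl|T_Q(X;\xi_r)-T_{Q^0}(X;\xi_r)\bigr|^2 .
\]
The series of iterated integrals shows that $T_Q(X;\xi_r)$ is a differentiable and weakly sequentially continuous function of $Q$. So $\mathcal J_m$ has a minimizer $Q^m$.

We first derive \eqref{eq:EL} for $Q=Q^m$. Write $T_r(x)=T_Q(x;\xi_r)$, which is unitary. Its variation is $\delta T_r(X)=T_r(X)\int T_r^{-1}\,\delta Q\,T_r\,dx$. Let $\ii R_r(-X)$ be the anti-Hermitian part of $2m\,(T_r(X)-T_{Q^0}(X;\xi_r))^*T_r(X)$, and put $R_r(x)=T_r(x)R_r(-X)T_r(x)^{-1}$. Then
\[
0=\delta\mathcal J_m=\int_{-X}^X\tr\Bigl(\bigl(-Q+\ii\textstyle\sum_rR_r\bigr)\,\delta Q\Bigr)dx .
\]
Thus $Q$ is the off-diagonal part of $\ii\sum_rR_r$, which gives \eqref{eq:EL}. This formula and the differential equations for the $R_r$ also show that $Q$ is smooth.

Next, $\mathcal J_m(Q^m)\le\mathcal J_m(Q^0)=\frac12\int|Q^0|^2dx$. Hence $T_{Q^m}(X;\xi_r)\to T_{Q^0}(X;\xi_r)$ for every $r$. By \eqref{eq:TM}, the spin fields $S^m$ satisfy $M_{S^m}(X,-X)\to M_{S^0}(X,-X)$ at every $\xi_r$. These functions lie in the compact set $\cT(2Xa)$, and the $\xi_r$ accumulate at $0$, so the convergence is locally uniform.

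The limit is full by Lemma \ref{lem:vmo}. Applying Lemma \ref{lem:div}(c) to the products $M_{S^m}(X,x)M_{S^m}(x,-X)$, we get $M_{S^m}(x,-X)\to M_{S^0}(x,-X)$ for every $x\in[-X,X]$. By \eqref{eq:jet}, $\int_{-X}^xS^m\to\int_{-X}^xS^0$. So $S^m\to S^0$ weak-$*$, and \eqref{eq:strong} completes the proof.
\end{proof}

We now move the eigenvalues to prescribed positions and reduce the residues to rank one, without changing the potential.

\begin{lemma}\label{lem:move}
Let $Q$ satisfy \eqref{eq:EL} on $[-X,X]$. Let $\Gamma$ be a real diagonal matrix with distinct entries, and let $E\subset\R$ be infinite. Then $Q$ satisfies \eqref{eq:bc} on $[-X,X]$ for some distinct $\la_1,\dots,\la_N\in E$, some non-zero real $\mu_s$, and some solutions $\phi^{(s)}$ of the first equation of \eqref{eq:lax} at $\la=\la_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the matrix
\[
L(\la)=A+\sum_r\frac{R_r}{\la-\xi_r}
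\]
satisfies $L_x=[\ii\la A+Q,L]$. For real $\la$ it is Hermitian, and its spectrum does not depend on $x$. Since $L(\infty)=A$, the spectrum is simple for all but finitely many $\la$. Remove these values and the poles from $E$.

For $\la\in E$, each spectral projection of $L(\la)$ has the form $\phi(x)\phi(x)^*$, where $\phi$ solves the spectral problem at $\la$. Each projection is also a polynomial in $L(\la)$ of degree less than $n$, with real coefficients independent of $x$. Put $q(\la)=\prod_r(\la-\xi_r)$. All these projections, viewed as functions of $x$, then lie in one finite-dimensional real vector space, namely the span of the $\la$-coefficients of the polynomials $(qL)^j$, $0\le j<n$.

For a finite set $F\subset E$, let $\cW_F$ be the real span of the projections belonging to points of $E\setminus F$. Choose $F_0$ so that $\cW=\cW_{F_0}$ has minimal dimension. Then $\cW_F=\cW$ for all finite $F\supset F_0$. Consequently $\cW$ has a basis of projections $\phi^{(s)}\phi^{(s)*}$ belonging to \emph{distinct} points $\la_s\in E\setminus F_0$. Indeed, as long as those already chosen do not span $\cW$, a projection outside their span can be found at a point not yet used.

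Let $p$ be the real polynomial of degree less than $n$ with $p(a_j)=\gamma_j$. At infinity,
\[
p(L(\la))=\Gamma+Z\la^{-1}+O(\la^{-2}),\qquad Z_{jk}=\frac{\gamma_j-\gamma_k}{a_j-a_k}\sum_r(R_r)_{jk}\quad(j\ne k).
\]
By \eqref{eq:EL}, $[\Gamma,Q]=\ii[A,Z]$. The values of the polynomial $q^{n-1}p(L)$ at the infinitely many points of $E\setminus F_0$ lie in $\cW$. By Lagrange interpolation its coefficients lie in $\cW$, and hence so does $Z$.

Expanding $Z$ in the chosen basis and omitting the terms with zero coefficient, we obtain \eqref{eq:bc}. If $Z=0$, we take $N=1$ and $\phi^{(1)}=0$.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $\Gamma$ be any real diagonal matrix with distinct entries, and let $E$ be any infinite subset of $\R$. Every measurable map $S_0:\R\to\cO$ is the limit in $\Lloc$ of initial values of involutive solutions with constraint matrix $\Gamma$ and distinct eigenvalues in $E$.
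\end{theorem}

\begin{proof}
Since $\cO$ is connected, smooth maps into $\cO$ are dense among measurable ones in $L^2(-m,m)$. By Lemmas \ref{lem:min} and \ref{lem:move}, there is a solution of a spatial constrained flow on $[-m,m]$ with a spin field at $L^2$ distance less than $1/m$ from $S_0$. It extends, together with its frame, to an involutive solution on $\R^2$. Now let $m\to\infty$.
\end{proof}

\subsection{Limits of Involutive Solutions}

The approximations of Theorem \ref{thm:dense} come with no bound on any derivative. We show that Lemma \ref{lem:div} nevertheless forces them to converge at all times. To obtain uniqueness from the same argument, we allow approximate solutions.

Let $\mathcal K$ be the convex hull of the compact set $\{(S,f(S)):S\in\cO\}$. A sequence of smooth Hermitian matrix functions $Y^m$ on $\R^2$ is called \emph{admissible} if $Y^m(0,0)=0$, if $(Y^m_x,Y^m_t)\in\mathcal K$ everywhere, and if
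\[
[Y^m_x,Y^m_t]\to0\quad\text{in }L^1_{\rm loc}(\R^2).
\]
Such functions are uniformly Lipschitz. The primitives of any sequence of involutive solutions are admissible. So are the mollifications of the primitive of a weak solution, after subtracting their values at the origin, because $[S,f(S)]=0$.

\begin{proposition}\label{prop:lim}
Let $S_0\in\cF$, and let $Y^m$ be admissible with $Y^m_x(\cdot,0)\to S_0$ weak-$*$. Then $Y^m$ converges locally uniformly to the primitive $Y$ of a weak solution $S$ with initial value $S_0$, and $S(\cdot,t)\in\cF$ for all $t$. Moreover,
\begin{equation}\label{eq:formula}
Y(x,t)=\int_0^{-X}S_0\,dx'-\ii\,\partial_\la P(0),
\end{equation}
where $X>0$ is any number such that $(X+x)a+tb$ and $(X-x)a-tb$ are dominant, and $P$ is the unique $((X+x)a+tb)$-divisor of $M_{S_0}(X,-X)$.
\end{proposition}

\begin{proof}
Put $d(x,t)=xa+tb$. For $p,q\in\R^2$, let $M^m(p,q;\la)$ be the transfer matrix of \eqref{eq:sp} over $0\le\tau\le1$ with
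\[
H(\tau)=\frac{d}{d\tau}Y^m(q+\tau(p-q)).
\]
This matrix $H(\tau)$ lies in the convex hull of the unitary conjugates of $\diag(d(p-q))$. By \eqref{eq:jet}, \eqref{eq:growth} and the convexity of $\omega_k$,
\begin{equation}\label{eq:Mm}
\begin{gathered}
M^m(p,q)\in\cT(d(p-q))\quad\text{if }d(p-q)\text{ is dominant},\\
\partial_\la M^m(p,q;0)=\ii\,(Y^m(p)-Y^m(q)).
\end{gathered}
\end{equation}

For real $\la$, $M^m$ is the parallel transport along a segment for the unitary connection $\ii\la\,dY^m$, whose curvature is $-\la^2[Y^m_x,Y^m_t]$. Hence, for the triangle $\triangle$ with vertices $q,p,r$,
\begin{equation}\label{eq:stokes}
\|M^m(r,p)M^m(p,q)-M^m(r,q)\|\le\la^2\iint_\triangle\|[Y^m_x,Y^m_t]\|\,dx\,dt\longrightarrow0 .
\end{equation}
This is the usual holonomy estimate. To see it, put $p_\tau=p+\tau(r-p)$ and differentiate $M^m(r,p_\tau)M^m(p_\tau,q)$ in $\tau$. The derivative is an integral along the segment $[q,p_\tau]$ of the curvature times the area element, multiplied on both sides by unitary matrices.

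Let $p=(x,t)$. Since the $a_j$ decrease strictly, every large $X$ satisfies the conditions in the statement. Put $q_\pm=(\pm X,0)$ and $\Theta=M_{S_0}(X,-X)$. The function $\Theta$ is full, and $M^m(q_+,q_-)\to\Theta$. By \eqref{eq:stokes},
\[
M^m(q_+,p)\,M^m(p,q_-)\to\Theta\qquad\text{on the real axis.}
\]
By \eqref{eq:Mm} and Lemma \ref{lem:div}(c), $M^m(p,q_-)\to P$ locally uniformly. Differentiating at $\la=0$, we see that $Y^m(p)$ converges to the right-hand side of \eqref{eq:formula}. The uniform Lipschitz bound makes the convergence locally uniform.

Fix $t$ and put $S(\cdot,t)=\partial_xY(\cdot,t)$. This is the weak-$*$ limit of $Y^m_x(\cdot,t)$, so it takes values in the convex hull of $\cO$. Let $p=(x_0,t)$ and $r=(x_1,t)$ with $x_0<x_1$, and take $X$ large. Then $M^m(r,p)\to M=M_{S(\cdot,t)}(x_1,x_0)$. Using \eqref{eq:stokes} twice and passing to a subsequence, we obtain
\[
\Theta=RMP,\qquad R\in\cT(d(q_+-r)),\quad M\in\cT((x_1-x_0)a),\quad P\in\cT(d(p-q_-)).
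\]
By Lemma \ref{lem:div}(a), $M$ is full. So \eqref{eq:growth} yields
\[
(x_1-x_0)\,\omega_k(a)\le\int_{x_0}^{x_1}\omega_k(S(x,t))\,dx .
\]
On the convex hull of $\cO$ we have $\omega_k(S)\le\omega_k(a)$. Thus equality holds for almost every $x$ and all $k$, which means that $S(x,t)\in\cO$. We have proved that $S(\cdot,t)\in\cF$.

Finally, $(Y_x,Y_t)\in\mathcal K$ almost everywhere, because $\mathcal K$ is closed and convex. At such a point, $(Y_x,Y_t)$ is a convex combination of pairs $(S_j,f(S_j))$ with $S_j\in\cO$. As $|Y_x|=|A|=|S_j|$, strict convexity of the norm forces every $S_j$ with positive weight to equal $Y_x$. Hence $Y_t=f(Y_x)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S_0\in\cF$. In particular, $S_0:\R\to\cO$ may be any map that is continuous, of class $H^{1/2}_{\rm loc}$, or locally VMO.

(a) Equation \eqref{eq:spin} has exactly one weak solution $S$ with initial value $S_0$. It is given by \eqref{eq:formula} and belongs to $C(\R;\cF)$.

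(b) If $S^m$ are weak solutions with $S^m(\cdot,0)\to S_0$ weak-$*$, then $S^m(\cdot,t)\to S(\cdot,t)$ in $\Lloc$, locally uniformly in $t$. The solution maps form a continuous group on $\cF$.

(c) For every $\Gamma$ and $E$ as in Theorem \ref{thm:dense}, $S$ is the limit, in the sense of (b), of involutive solutions with constraint matrix $\Gamma$ and distinct eigenvalues in $E$.

(d) Unless all the $v_{jk}$ are equal, in which case \eqref{eq:spin} is linear, there is an initial value in $\bigcap_{\sigma<1/2}H^\sigma_{\rm loc}$ with two different weak solutions.
\end{theorem}

\begin{proof}
The listed classes lie in $\cF$ by Lemma \ref{lem:vmo}.

(a) Existence follows by applying Proposition \ref{prop:lim} to the involutive solutions of Theorem \ref{thm:dense}. Given any weak solution with initial value $S_0$, the proposition applies to the mollifications of its primitive. So this primitive is given by \eqref{eq:formula}, which proves uniqueness. Continuity in $t$ follows from weak-$*$ continuity and \eqref{eq:strong}.

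(b) Let $Y^m$ be the primitive of $S^m$. Mollify it at a scale so small that it changes by at most $1/m$ and that the commutator of the new first derivatives has $L^1$ norm at most $1/m$ on $[-m,m]^2$. After normalization at the origin, this gives an admissible sequence. Hence $Y^m\to Y$ locally uniformly. If $t_m\to t$, then $S^m(\cdot,t_m)\to S(\cdot,t)$ weak-$*$, and therefore in $\Lloc$ by \eqref{eq:strong}. This gives the locally uniform convergence and the joint continuity of the solution maps. The group law follows from uniqueness.

(c) Combine (b) with Theorem \ref{thm:dense}.

(d) Each $v_{jk}$ with $j<k$ is a weighted mean of $v_{j,j+1},\dots,v_{k-1,k}$. So $v_{j,j+1}\ne v_{j+1,j+2}$ for some $j$. To simplify the notation, let $j=1$. Then $v_{13}$ lies strictly between $v_{12}$ and $v_{23}$.

Suppose that two diagonal matrices in $\cO$ differ by interchanging the values $a_k$ and $a_l$. The jump of $f(S)$ between them is $v_{kl}$ times the jump of $S$. So the Rankine--Hugoniot condition holds along the line $x+v_{kl}t=0$.

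Let $S_0=A$ for $x<0$, and for $x>0$ let $S_0$ be $A$ with $a_1$ and $a_3$ interchanged. This map lies in $H^\sigma_{\rm loc}$ for every $\sigma<1/2$. One weak solution is $S_0(x+v_{13}t)$. For each $t\ne0$, the three lines $x+v_{kl}t=0$ are met in the order $12,13,23$ or in the reverse order. In either order, the three corresponding interchanges compose to the interchange of $a_1$ and $a_3$. Making these three jumps gives a second weak solution with the same initial value.
\end{proof}

\subsection{Quantized Hamiltonians and White Noise}

Assume now that $\gamma_1>\dots>\gamma_n$, and put
\[
\sigma_{jk}(d)=\frac{d_j-d_k}{\gamma_j-\gamma_k},\qquad j<k .
\]
For dominant $d$, let $W^d(x)$ be an anti-Hermitian matrix Brownian motion with zero diagonal. Its entries $W_{jk}$, $j<k$, are independent complex Brownian motions with
\[
\mathbb E\,W_{jk}(x)^2=0,\qquad \mathbb E\,|W_{jk}(x)|^2=\sigma_{jk}(d)\,|x| .
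\]
The white noise potential that we consider is $Q_0=dW^a/dx$ on the whole line. Formally, its distribution is the Gibbs measure of the Manley--Rowe integral $\sum_{j<k}\sigma_{jk}(a)^{-1}\int|Q_{jk}|^2dx$.

Its frame $g$ is defined by the Stratonovich equation $dg=\circ\,dW^a\,g$, with $g(0)$ Haar distributed and independent of $W^a$. Every $g(x_0)$ is then Haar distributed and independent of $W^a$. The spin field $S_0=g^{-1}Ag$ is a stationary Brownian motion on $\cO$. It is continuous, so Theorem \ref{thm:main} applies to almost every sample.

To study its evolution we need transfer matrices in every dominant direction $d$. Put $D=\diag(d)$, let $dg^d=\circ\,dW^d\,g^d$ with $g^d(0)=I$, and set
\[
T^d(x;\la)=g^d(x)\,M_{(g^d)^{-1}Dg^d}(x,0;\la),\qquad x\ge0 .
\]
For every sample, $T^d(x)\in\cT(xd)$ and $\det T^d(x;\la)=e^{\ii\la x\omega_n(d)}$. By the chain rule,
\begin{equation}\label{eq:sde}
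dT^d=(\ii\la D\,dx+\circ\,dW^d)\,T^d .
\end{equation}
Let $\nu_d$ be the law of $T^d(1)$. By Brownian scaling, $T^d(x)$ has law $\nu_{xd}$.

Take real numbers $\la_1,\dots,\la_N$, not necessarily distinct. On $(\C^n)^{\otimes N}$, let $E^{(s)}_{jk}$ be the matrix unit acting in the $s$-th factor, and put
\[
e_{jk}=\sum_sE^{(s)}_{jk},\qquad C_{jk}=e_{jk}e_{kj}+e_{kj}e_{jk},\qquad Z_d=\sum_{j,s}d_j\la_sE^{(s)}_{jj}.
\]
By \eqref{eq:sde}, the tensor product of the $T^d(x;\la_s)$ solves a linear Stratonovich equation with coefficient $\ii Z_d\,dx+\sum_{j\ne k}e_{jk}\circ dW_{jk}$. We convert it to It\^o form, using $dW_{jk}\,dW_{kj}=-\sigma_{jk}(d)\,dx$, and take expectations. The result is
\begin{equation}\label{eq:mom}
\int T(\la_1)\otimes\dots\otimes T(\la_N)\,d\nu_d(T)=\exp\hat H_d,\qquad \hat H_d=\ii Z_d-\frac12\sum_{j<k}\sigma_{jk}(d)\,C_{jk}.
\end{equation}
The operator $\hat H_d$ is the symmetrized quantization $\phi_{js}\psi_{ks}\mapsto E^{(s)}_{jk}$ of the Hamiltonian \eqref{eq:ham}, with $\mu_s=1$ and eigenvalues $-\ii\la_s$. The involutivity of the binary constrained flows survives this quantization. This is contained in \cite[Section 2]{FMTV}, and we include the short proof.

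\begin{lemma}\label{lem:comm}
$[\hat H_d,\hat H_{d'}]=0$ for all $d,d'$.
\end{lemma}

\begin{proof}
Clearly $[Z_d,Z_{d'}]=0$. Since $[Z_d,e_{jk}]=(d_j-d_k)\sum_s\la_sE^{(s)}_{jk}$, we have $[Z_d,C_{jk}]=(d_j-d_k)X_{jk}$ with $X_{jk}$ independent of $d$. The mixed terms therefore cancel, because $(d_j-d_k)\sigma_{jk}(d')$ is symmetric in $d$ and $d'$.

Two operators $C_{jk}$ with disjoint index pairs commute, so it remains to consider triples $j<k<l$. The sum $C_{jk}+C_{jl}+C_{kl}+e_{jj}^2+e_{kk}^2+e_{ll}^2$ is a Casimir element of $\mathfrak{gl}_3$, and each $C$ commutes with $e_{jj},e_{kk},e_{ll}$. Hence
\[
[C_{jk},C_{jl}]=[C_{jl},C_{kl}]=[C_{kl},C_{jk}].
\]
The contribution of the triple is thus a constant multiple of
\[
\det\begin{pmatrix}1&1&1\\ \sigma_{jk}(d)&\sigma_{jl}(d)&\sigma_{kl}(d)\\ \sigma_{jk}(d')&\sigma_{jl}(d')&\sigma_{kl}(d')\end{pmatrix}[C_{jk},C_{jl}].
\]
The determinant vanishes, since the matrix annihilates the non-zero vector $(\gamma_j-\gamma_k,\ \gamma_l-\gamma_j,\ \gamma_k-\gamma_l)^T$.
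\end{proof}

\begin{lemma}\label{lem:conv}
If $d,d'$ are dominant and $T,T'$ are independent with laws $\nu_d,\nu_{d'}$, then $T'T$ has law $\nu_{d+d'}$.
\end{lemma}

\begin{proof}
Both laws are carried by the compact metrizable set of $\Theta\in\cT(d+d')$ with $\det\Theta(0)=1$. Consider the algebra of polynomials in the entries of $\Theta(\la)$, $\la\in\R$. It separates the points of this set. It is closed under complex conjugation, since $\Theta(\la)$ is unitary with a fixed determinant and so its conjugate entries are constant multiples of its cofactors. By the Stone--Weierstrass theorem, it suffices to compare the moments \eqref{eq:mom}. As $\hat H_d$ is linear in $d$, Lemma \ref{lem:comm} gives $\exp\hat H_{d'}\exp\hat H_d=\exp\hat H_{d+d'}$, which is the required equality.
\end{proof}

\begin{theorem}\label{thm:noise}
Let $\gamma_1>\dots>\gamma_n$, and let $S_0$ be the spin field of the white noise $Q_0$ defined above. Almost surely, \eqref{eq:spin} has a unique weak solution $S$ with initial value $S_0$, and $S$ is a limit of involutive solutions. For every $t\in\R$, the field $S(\cdot,t)$ has the same law as $S_0$.
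\end{theorem}

\begin{proof}
Only the last assertion remains to be proved. Note that $S(\cdot,t)$ is a random element of $\Lloc$, by Theorem \ref{thm:main}(b).

Fix $t$ and $\ell>0$. Choose $X$ so large that $d^x=(X+x)a+tb$ and $2Xa-d^x$ are dominant for all $x\in[-\ell,\ell]$. For a full $\Theta\in\cT(2Xa)$ that has a $d^x$-divisor $P$, put $\cY_x(\Theta)=-\ii\,\partial_\la P(0)$. The domain of $\cY_x$ is a Borel set, being the intersection of a compact set with the set of full elements. By Lemma \ref{lem:div}(c), $\cY_x$ is continuous on it. Formula \eqref{eq:formula} gives
\begin{equation}\label{eq:YS}
\int_{-\ell}^xS(x',t)\,dx'=\cY_x(\Theta)-\cY_{-\ell}(\Theta),\qquad \Theta=M_{S_0}(X,-X).
\end{equation}

We now construct a copy of $\Theta$ whose divisors are known. Take four independent random objects:
\begin{itemize}
\item a Haar distributed matrix $h\in U(n)$;
\item a function $T_1$ with law $\nu_{d^{-\ell}}$;
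\item a process $T_2(x)$, $-\ell\le x\le\ell$, distributed as $T^a(x+\ell)$;
\item a function $T_3$ with law $\nu_{2Xa-d^\ell}$.
\end{itemize}
For a matrix function $T$, write $\mathcal N(T)(\la)=h^{-1}T(0)^{-1}T(\la)\,h$. As in \eqref{eq:TM}, $\Theta$ is distributed as $\mathcal N(T)$ with $T$ of law $\nu_{2Xa}$ and independent of $h$. By Lemma \ref{lem:conv},
\[
\tilde\Theta=\mathcal N(T_3\,T_2(\ell)\,T_1)
\]
has the same law as $\Theta$. In particular, it is almost surely full.

Put $\tilde P_x=\mathcal N(T_2(x)T_1)\in\cT(d^x)$. Up to constant unitary factors, $\tilde\Theta\tilde P_x^{-1}$ equals $T_3T_2(\ell)T_2(x)^{-1}$, which lies in $\cT(2Xa-d^x)$. So $\tilde P_x$ is the $d^x$-divisor of $\tilde\Theta$. By the definition of $T^a$,
\[
\partial_x\tilde P_x=\ii\la\tilde S\tilde P_x,\qquad \tilde S=\tilde g^{-1}A\tilde g,\qquad \tilde g(x)=T_2(x;0)\,T_1(0)\,h .
\]
Differentiating at $\la=0$, we obtain
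\begin{equation}\label{eq:YS2}
\int_{-\ell}^x\tilde S\,dx'=\cY_x(\tilde\Theta)-\cY_{-\ell}(\tilde\Theta).
\end{equation}

The matrix $\tilde g(-\ell)=T_1(0)h$ is Haar distributed and independent of $T_2$. Thus $\tilde S$ has the law of $S_0$ on $[-\ell,\ell]$. The continuous processes \eqref{eq:YS} and \eqref{eq:YS2} have the same finite-dimensional distributions, since $\Theta$ and $\tilde\Theta$ have the same law. Hence $S(\cdot,t)$ and $S_0$ have the same law on $[-\ell,\ell]$, and $\ell$ is arbitrary.
\end{proof}

The theorem can be read in terms of potentials. For fixed $t$, the field $S(\cdot,t)$ is a Brownian motion on $\cO$. Its stochastic frames, for which $\circ\,dg\,g^{-1}$ has zero diagonal, differ only by a constant diagonal unitary left factor. So $S(\cdot,t)$ determines a potential up to constant diagonal conjugation, just as in the smooth case. Modulo this symmetry, the potential at time $t$ is white noise with the initial variances $(a_j-a_k)/(\gamma_j-\gamma_k)$.

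\section{Summary and Conclusion}

The involutive solutions of \cite{Ma,MZ} have been shown to generate the full dynamics of the anti-Hermitian multi-wave interaction equations on the space $\cF$. This space contains all continuous and all locally VMO spin fields. The flow on $\cF$ is the unique continuous extension of the flow on involutive solutions, it is expressed by the factorization formula \eqref{eq:formula}, and it gives the only weak solutions with such data. The choice of $\Gamma$ and of the infinite set of eigenvalues has no effect on the limit.

The Hamiltonians \eqref{eq:ham} enter twice. Their classical involutivity supplies the approximating solutions. Their quantum commutativity gives the convolution law of Lemma \ref{lem:conv}, and with it the invariance of white noise.

Some restrictions should be kept in mind. The results concern the anti-Hermitian reduction. They do not cover the real form used in \cite{Ma} or the explosive reductions, where the transfer matrices are not unitary. The convergence is that of spin fields, and no rate in $N$ is obtained. The weights $\mu_s$ are produced by the construction and may have either sign. We have proved that the flow preserves $\cF$, but not that it preserves continuity or vanishing mean oscillation of an individual deterministic initial value. Lastly, for white noise the constant diagonal phase of the potential has been left undetermined at each time.

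\end{document}
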